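\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\p}{\partial}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\sect}[1]{\bigskip\begin{center}\bf #1\end{center}}
\begin{document}

\begin{center}
{\large\bf A short proof of the structure theorems for\\ Su's non-graded algebras of Block type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The simplicity and the isomorphism classes of Su's algebras $\cB(\Gamma,J,\delta)$ are obtained from one identity for second order differential operators. The published statements need two corrections. The algebras are anticommutative but not Lie, and there are additional isomorphisms when the second or fourth projection of $\Gamma$ is zero. The structure space is determined for all values of the parameters.
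\end{abstract}

\sect{\S1. Introduction}

The simple Lie algebras of Block [2] were generalized by Xu [10] by means of locally finite derivations. Su [8] classified Xu's second family, and in [9] he introduced a variant $\cB(\Gamma,J,\delta)$ of that family, together with a simplicity theorem and an isomorphism theorem. The proof of the latter determines the ad-locally finite elements of several subquotients, follows outer derivations through an isomorphism, and recognizes monomials as generators of cyclic modules. It has four branches, three of them treated partly by analogy. We know of no other proof.

In this paper these steps are replaced by a single observation. For every element $f$ of the underlying commutative algebra, the operator $\ad_1\circ f\circ\ad_1$ is a linear combination of squares $(\ad_u)^2$. These operators preserve ideals, which leads to simplicity. They are also transported by isomorphisms, and their symbols recover the commutative product. The classification then comes down to comparing two $2$-forms.

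The algebras are defined as follows. Let $\F$ be a field of characteristic $0$, let $\N=\{0,1,\dots\}$, and let $e_1,\dots,e_4$ be the standard basis of $\F^4$. Fix $\delta=\delta_3e_3\ne0$ and put $\sigma=e_1+e_3$. Take a subgroup $\Gamma\subset\F^4$, with coordinate projections $\pi_p:\Gamma\to\F$, and $J=J_1\times\dots\times J_4$, with each $J_p$ equal to $\{0\}$ or $\N$, such that
\[
\sigma,\delta\in\Gamma;\qquad \ker\pi_4\not\subset\ker\pi_2\ \text{ if }\pi_2\ne0;\qquad J_p=\N\ \text{ if }\pi_p=0.\tag{1.1}
\]
Let $\cA$ be the semigroup algebra of $\Gamma\times J$. It has the basis $x^\alpha t^{\vec i}$, where $\alpha\in\Gamma$, $\vec i\in J$ and $t^{\vec i}=\prod t_p^{i_p}$. Define commuting derivations $\p_p$ by $\p_p(x^\alpha t^{\vec i})=\alpha_px^\alpha t^{\vec i}+i_px^\alpha t^{\vec i-e_p}$, and set
\[
D_1=x^\sigma\p_1,\qquad D_2=\p_2,\qquad D_3=x^\delta\p_3+1,\qquad D_4=\p_4.
\]
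Su's bracket is
\[
[u,v]=D_1(u)D_2(v)-D_2(u)D_1(v)+D_3(u)D_4(v)-D_4(u)D_3(v),\tag{1.2}
\]
and $\cB=\cB(\Gamma,J,\delta)=[\cA,\cA]$.

The theorems of [9] cannot be proved exactly as printed, for two reasons.

(a) The bracket (1.2) does not satisfy the Jacobi identity on $\cB$ (Example 2.2). Both theorems must be read as statements about anticommutative algebras.

(b) The isomorphism criterion of [9, Theorem 3.1] is sufficient, but it is not necessary when $\pi_2=0$ or $\pi_4=0$ (Example 3.2).

\noindent We prove everything else that the two theorems assert, and we give the correct criterion in the cases (b). No result of [9] is used.

Several ideas are borrowed. Recovering functions from a bracket goes back to Shanks and Pursell [7]. The closest result of this kind known to us is Grabowski's [3] for Jacobi brackets on manifolds, which uses subalgebras of finite codimension. Taking the quadratic part of a product of two adjoint operators, as in (2.6) below, occurs in [10, (3.11)], in [9, (3.18)], and in the differentiators of Billig and Futorny [1]. The passage from a bracket ideal to a derivation-stable associative ideal follows the pattern of Jordan [4]. The forms $\lambda,\omega$ of \S3 imitate locally conformal symplectic geometry [5,\,6].

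Section 2 treats simplicity, and Section 3 the isomorphism classes and the structure space.

\sect{\S2. Simplicity theorem and an example}

Write $\p=\p_4$, $\dot f=\p(f)$ and $\cU=\p(\cA)$. Since $\p=\ad_1$, we have $\cU\subset\cB$. In a product of operators, an element of $\cA$ stands for multiplication by that element. We need four elementary facts.

(F1) $\cA$ is a domain, its units are the nonzero multiples of the $x^\alpha$, and $D_3$ is injective. To see this, order the group $\Gamma$ so that $\delta>0$ and look at extreme terms.

(F2) If $J_p=\N$, then $\p_p(\cA)=\cA$. Otherwise $\p_p(\cA)$ is spanned by the $x^\alpha t^{\vec i}$ with $\alpha_p\ne0$. By (1.1) it follows that $\cU$ contains a unit, that $\p(\cU)=x^{\pm\delta}\cU=\cU$, and that products of two elements of $\cU$ span $\cA$.

(F3) By (1.1), the $\F$-span of $\Gamma$ is $V=\mathrm{span}\{e_p\mid\pi_p\ne0\}$. Hence the gradients $\nabla f=(\p_1(f),\dots,\p_4(f))$ of the elements $x^\alpha$ and $t_p$ generate the module $\cA^4$.

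(F4) A nonzero associative ideal stable under all $\p_p$ equals $\cA$. Indeed, the $\p_p$ commute and are locally finite with eigenvalues in $\F$. So the ideal contains a common eigenvector, which is a multiple of some $x^\alpha$.

Put $(u^{(1)},\dots,u^{(4)})=(-D_2(u),D_1(u),-D_4(u),D_3(u))$. Let $D_3^*=D_3+1$, and $D_p^*=D_p$ for $p\ne3$. Then, as operators,
\[
\ad_u=\sum_pu^{(p)}D_p=\sum_pD_p^*\,u^{(p)}.\tag{2.1}
\]
The first equality is (1.2). The two sums differ by $\sum_pD_p(u^{(p)})$, which is zero because $\p_2$ and $\p_4$ commute with all $D_p$. For the same reason $\p_2$ and $\p_4$ are derivations of the bracket. We write $X_u=\ad_u-u^{(3)}$. This is a derivation of the associative algebra $\cA$, and
\[
[u,fv]=f[u,v]+X_u(f)v.\tag{2.2}
\]

{\bf Theorem 2.1.} {\it The anticommutative algebra $\cB$ is simple. It equals $\cA$ unless $J_1=J_2=J_4=\{0\}$, in which case it is spanned by the elements}
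\[
\begin{array}{ll}
x^\alpha t^{\vec i},&(\alpha_1,\alpha_2,\alpha_4)\ne(1,0,0),\\[3pt]
\alpha_3x^{\alpha+\delta}t^{\vec i}+i_3x^{\alpha+\delta}t^{\vec i-e_3}+2x^\alpha t^{\vec i},\quad&(\alpha_1,\alpha_2,\alpha_4)=(1,0,0).
\end{array}\tag{2.3}
\]

{\it Proof.} A {\it differential operator} is a finite sum $L=\sum f_m\p_1^{m_1}\cdots\p_4^{m_4}$ with $f_m\in\cA$.

{\bf Claim 1.} If $N$ is an associative ideal and $L(\cU)\subset N$, then all $f_m\in N$. Moreover, the vectors $(u^{(1)},\dots,u^{(4)})$ with $u\in\cU$ generate $\cA^4$.

Replacing $L$ by $L\p$, we may assume that $L(\cA)\subset N$. Let $L$ have order $n$, and let $P$ be the symmetric $n$-linear form on $\cA^4$ that polarizes its terms of order $n$. The iterated commutator of $L$ with $g_1,\dots,g_n\in\cA$ maps $\cA$ into $N$, and it is multiplication by $n!\,P(\nabla g_1,\dots,\nabla g_n)$. By (F3), the coefficients of order $n$ lie in $N$. Subtract these terms and use induction.

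If the given vectors generated a proper submodule, they would be killed by a nonzero $\cA$-linear map $\cA^4\to\cA/N$ for some maximal ideal $N$. Then an operator $\sum c_pD_p$, with some $c_p\notin N$, would map $\cU$ into $N$. This contradicts the first assertion, and the claim is proved.

Taking $N=0$, we see that the coefficients of a differential operator are determined by its restriction to $\cB$. For an operator of order at most $n$, define its {\it $n$-symbol} in $\cA[\xi]=\cA[\xi_1,\dots,\xi_4]$ by keeping the terms of order $n$ and substituting $x^{-\sigma}\xi_1,\xi_2,x^{-\delta}\xi_3,\xi_4$ for $\p_1,\dots,\p_4$. Symbols multiply under composition, and $\ad_u$ has the $1$-symbol $\ell(u)=\sum u^{(p)}\xi_p$. For a quadratic form $q=\sum q_{pr}\xi_p\xi_r$ with $q_{pr}=q_{rp}\in\cA$, define the operator $Q(q)=\sum D_p^*\,q_{pr}D_r$. By (2.1),
\[
Q(f\ell(u)^2)=\ad_u\,f\,\ad_u\qquad\text{for }f,u\in\cA.\tag{2.4}
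\]
Let $\cS$ be the $\F$-span of the operators $(\ad_u)^2$ with $u\in\cB$.

{\bf Claim 2.} If $T\in\cS$ has the $2$-symbol $q$, then $T=Q(q)$. Moreover,
\[
T_f:=\p f\p\in\cS\qquad\text{for all }f\in\cA.\tag{2.5}
\]

The first assertion follows from (2.4) by linearity. Since $\ell(x^{\pm\delta}u)=x^{\pm\delta}(\ell(u)\pm\delta_3x^\delta u\,\xi_4)$, we have
\[
\ell(x^\delta u)\ell(x^{-\delta}v)-2\ell(u)\ell(v)+\ell(x^{-\delta}u)\ell(x^\delta v)=-2\delta_3^2x^{2\delta}uv\,\xi_4^2.\tag{2.6}
\]
For $u,v\in\cU$, polarization writes the left side as an $\F$-linear combination of squares $\ell(w)^2$ with $w\in\cU$. So by (F2) every $f\xi_4^2$ is the $2$-symbol of an element of $\cS$. That element is $Q(f\xi_4^2)=T_f$.

{\bf Claim 3.} $\cB=\sum_pD_p^*(\cA)=\cU+[\cU,\cU]$.

By (2.1), $[u,v]=\sum_pD_p^*(u^{(p)}v)$. Together with Claim 1, this gives $\cB=\sum_pD_p^*(\cA)=[\cU,\cA]$. It remains to note that $\cA=\cU+\ker\p$, and that $[\cU,\ker\p]\subset\cU$ because $\p$ is a derivation of the bracket.

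Claim 3 and (F2) give the stated description of $\cB$. In particular $1\in\cB$.

Now let $\cI\ne0$ be an ideal of $\cB$, and let $N$ be the associative ideal generated by $\p(\cI)$. For $w\in\cI$, the operator $\p\,\ad_w$ maps $\cB$ into $N$. Claim 1, applied to its second order coefficients, gives $D_p(w)\in N$ for all $p$. Hence $N\ne0$, as $D_3$ is injective. Replacing $w$ by $\dot w\in\cI\cap N$, we find that $N$ is stable under all $\p_p$, so $N=\cA$ by (F4). By Claim 2, $\p(f\dot w)=T_f(w)\in\cI$ for all $f\in\cA$. Thus $\cU=\p(N)\subset\cI$, and $\cI=\cB$ by Claim 3.\qed

{\bf Example 2.2.} The Jacobi identity fails in every $\cB$. Let $a=x^{-\sigma}\in\cB$, so that $\ad_a=-\p_2+g\p$ with $g=(1-x^\delta)x^{-\sigma}$. By (1.1) there is $v\in\cB$, equal to $t_2$ or to some $x^\gamma$, with $\dot v=0\ne\p_2(v)$. Take $w\in\cU$ with $\dot w\ne0$. Since $\p_2$ and $\p$ are derivations of the bracket, (2.2) gives
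\[
[a,[v,w]]-[[a,v],w]-[v,[a,w]]=g[v,\dot w]-[v,g\dot w]=(x^\delta-1)\,\p_2(v)\,\dot w\ne0.
\]

\sect{\S3. Isomorphism theorem and the structure space}

From now on $\F$ is algebraically closed. We divide the groups $\Gamma$ into four types, and for each type consider the following automorphisms $\tau$ of $V$:
\[
\begin{array}{cll}
\text{type}&&\tau(\beta)\\[3pt]
1&\pi_2\ne0,\ \pi_4\ne0\quad&(\beta_1+a_1\beta_2,\ a_2\beta_2,\ \beta_3+a_3\beta_4,\ a_4\beta_4)\\[3pt]
2&\pi_2\ne0,\ \pi_4=0&(\beta_1+a_1\beta_2,\ a_2\beta_2,\ \beta_3+b\beta_2,\ 0)\\[3pt]
3&\pi_2=0,\ \pi_4\ne0&(a_0\beta_1+b\beta_4,\ 0,\ \beta_3+a_3\beta_4,\ a_4\beta_4)\\[3pt]
4&\pi_2=0,\ \pi_4=0&(a_0\beta_1,\ 0,\ \beta_3+b\beta_1,\ 0)
\end{array}\tag{3.1}
\]
Here $a_i,b\in\F$ and $a_0,a_2,a_4\ne0$. We call $\tau$ {\it admissible} if

(i) $\tau(e_p)_q=0$ whenever $e_p\in V$, $J_p=\N$ and $J_q=\{0\}$;

(ii) in type 3, $b=0$ if $\delta_3=1$ and $J_3=\{0\}$.

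\noindent In type 1, condition (i) says that $a_1=0$ if $J_1=\{0\}\ne J_2$ and that $a_3=0$ if $J_3=\{0\}\ne J_4$. So in this type the admissible maps are exactly those of [9, Theorem 3.1]. In the other types, the maps of [9] restrict on $V$ to the admissible maps with $a_0=1$ and $b=0$.

For fixed $J$, $\delta$ and type, the admissible maps form a group. Let $\mathcal M_{J,\delta}$ be the set of all $\Gamma$ satisfying (1.1), where two groups are identified if an admissible map carries one onto the other.

{\bf Theorem 3.1.} {\it The algebras $\cB=\cB(\Gamma,J,\delta)$ and $\cB'=\cB(\Gamma',J',\delta')$ are isomorphic if and only if $(J,\delta)=(J',\delta')$ and $\Gamma'=\tau(\Gamma)$ for an admissible $\tau$. Hence the structure space, that is, the set of isomorphism classes, is the disjoint union of the sets $\mathcal M_{J,\delta}$.}

{\it Proof.} Objects belonging to $\cB'$ carry a prime, and we write $y^\alpha$ for its elements $x^\alpha$.

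By (F3), the module of derivations $\cW=\sum\cA\p_p$ is free on the $\p_p$. By Claim 1 it is generated by the $X_u$. We use alternating $\cA$-multilinear forms on $\cW$, with the usual differential $d$. We regard $e_1,\dots,e_4$ as the $1$-forms dual to $\p_1,\dots,\p_4$, so that $de_p=0$, $dx^\alpha=x^\alpha\sum\alpha_pe_p$ and $dt_p=e_p$. Put
\[
\lambda=x^{-\delta}e_3,\qquad\omega_1=x^{-\sigma}e_1\wedge e_2,\qquad\omega_2=x^{-\delta}e_3\wedge e_4,\qquad\omega=\omega_1+\omega_2.
\]
In the basis $x^{-\sigma}e_1,e_2,x^{-\delta}e_3,e_4$, the form $du+u\lambda$ has coordinates $D_p(u)$. In the dual basis, $X_u$ has coordinates $u^{(p)}$. Therefore
\[
\ad_u=X_u+\lambda(X_u),\qquad[u,v]=\omega(X_u,X_v),\tag{3.2}
\]
\[
[u,v]\,\omega\wedge\omega=2(du+u\lambda)\wedge(dv+v\lambda)\wedge\omega.\tag{3.3}
\]

``$\Leftarrow$'': In type 1, choose a homomorphism $\chi:\Gamma\to\F^\times$ with $\chi(\sigma)=a_2/a_4$ and $\chi(\delta)=1$. It exists because $\sigma,\delta$ are independent and $\F^\times$ is divisible. In the other types let $\chi=1$. As in [9, (3.4)], define an associative homomorphism $\phi:\cA\to\cA'$ by
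\[
\phi(x^\alpha)=\chi(\alpha)y^{\tau(\alpha)},\qquad\phi(t_p)=\sum_q\tau(e_p)_q\,t'_q\quad\text{if }J_p=\N\text{ and }\pi_p\ne0,
\]
which makes sense by (i). On the remaining variables, with $\mu=\tau(\sigma)-\sigma\in\Gamma'$, set
\[
\begin{array}{ll}
\text{type 2:}&\phi(t_4)=a_2t'_4-by^{\delta-\sigma};\\[3pt]
\text{type 3:}&\phi(t_2)=a_0^{-1}y^\mu(a_4t'_2+b\,z\,y^{\sigma-\delta});\\[3pt]
\text{type 4:}&\phi(t_2)=a_0^{-1}y^\mu t'_2,\qquad\phi(t_4)=t'_4-a_0^{-1}by^{\delta-\sigma}t'_2.
\end{array}
\]
Here $z=(1-\delta_3)^{-1}$ if $\delta_3\ne1$ and $z=t'_3$ if $\delta_3=1$; by (ii), the term containing $z$ is absent when $z$ is not defined. These last substitutions are triangular with invertible diagonal coefficients, so $\phi$ is bijective.

Extend $\phi$ multiplicatively to forms by $\phi(e_p)=\sum_q\tau(e_p)_qe'_q$ if $\pi_p\ne0$, and $\phi(e_p)=d\phi(t_p)$ otherwise. Then $\phi(du)=d\phi(u)$ holds for the generators, hence for all $u\in\cA$, and $\phi(\lambda)=\lambda'$. Substitution gives $\phi(\omega_1)=\kappa\omega'_1+\varepsilon$ and $\phi(\omega_2)=\kappa\omega'_2-\varepsilon$, where
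\[
\begin{array}{c|cccc}
\text{type}&1&2&3&4\\ \hline
\kappa&a_4&a_2&a_4&1\\[2pt]
\varepsilon&0&\ by^{-\sigma}e'_1\wedge e'_3\ &\ by^{-\delta}e'_1\wedge e'_3\ &\ a_0^{-1}by^{-\sigma}e'_3\wedge(e'_2-t'_2e'_1)
\end{array}
\]
Thus $\phi(\omega)=\kappa\omega'$. By (3.3), $\kappa^{-1}\phi$ preserves the bracket, so it maps $\cB$ isomorphically onto $\cB'$.

``$\Rightarrow$'': Let $\theta:\cB\to\cB'$ be an isomorphism, and put $h=\theta(1)$. Then $\theta\p\theta^{-1}=\ad_h$ on $\cB'$, and $\ell(h)\ne0$ because $D'_3$ is injective.

{\bf Claim 4.} There is a unital associative homomorphism $\phi:\cA\to\cA'$ such that $\theta T_f\theta^{-1}=\ad_h\,\phi(f)\,\ad_h$ on $\cB'$ for all $f\in\cA$.

By Claim 2, $\theta T_f\theta^{-1}$ is the restriction of an element of $\cS'$, which is unique by Claim 1. Let $q(f)$ be its $2$-symbol. Then $q$ is linear and $q(1)=\ell(h)^2$. The Leibniz rule $f\p^2=\p^2f-2\p\dot f+\ddot f$ gives the operator identity
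\[
T_fT_g=\p^2T_{fg}-2\p\,T_{\dot fg}+T_{\ddot fg}.
\]
Conjugate by $\theta$ and take $4$-symbols. The last two terms become operators of order at most $3$, so $q(f)q(g)=q(1)q(fg)$. Hence $\phi(f)=q(f)/q(1)$ defines a unital homomorphism from $\cA$ to the fraction field of $\cA'[\xi]$.

To see that $\phi(f)\in\cA'$, choose a finitely generated subgroup $\Delta\subset\Gamma'$ such that $q(1)$ and $q(f)$ lie in the unique factorization domain $R=\F[\Delta\times J'][\xi]$. The ring $\cA'[\xi]$ has an $R$-basis containing $1$, so it meets the fraction field of $R$ in $R$. Thus $\phi(f)^nq(1)=q(f^n)\in R$ for all $n$, which forces $\phi(f)\in R$. Since $q(f)$ and $q(1)$ are quadratic forms, $\phi(f)\in\cA'$. Now $q(f)=\phi(f)\ell(h)^2$, and the claim follows from Claim 2 and (2.4).

{\bf Claim 5.} The map $h\phi:\cA\to\cA'$ preserves the bracket and restricts to $\theta$. Moreover $\phi$ is bijective and $h$ is a unit.

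Conjugating $\p T_f-T_f\p=T_{\dot f}$ by $\theta$ and taking $2$-symbols gives $X_h(\phi(f))=\phi(\dot f)$. By (F2), there is $v\in\cU$ such that $w=\dot v$ is a unit. Put $k=\theta(w)/\phi(w)\in\cA'$. Since $\dot f=T_{f/w}(v)$, Claim 4 and (2.2) give
\[
\theta(\dot f)=[h,\phi(f)k]=\phi(f)[h,k]+k\phi(\dot f).
\]
The choice $f=1$ shows that $[h,k]=0$. So $\theta$ agrees on $\cU$ with $\psi=k\phi$.

We show that $\psi$ preserves the bracket on $\cA$. This is clear if $\cU=\cA$. Otherwise take $\gamma\in\Gamma$ with $\gamma_4\ne0$. For $u,v\in\cA$ put $u_n=x^{n\gamma}u$ and $v_n=x^{n\gamma}v$. By (1.2), the expression
\[
\phi(x^\gamma)^{-2n}\big(\psi([u_n,v_n])-[\psi(u_n),\psi(v_n)]\big)
\]
is a polynomial in $n$ with coefficients in $\cA'$. It vanishes for large $n$, because then $u_n,v_n,[u_n,v_n]\in\cU$ by (F2). So it vanishes for $n=0$, as required.

By Claim 3, $\theta=\psi$ on $\cB$, and in particular $k=h$. In the same way $\theta^{-1}=h'\phi'$ on $\cB'$. Thus $u=h'\phi'(h)\,\phi'(\phi(u))$ for $u\in\cB$, and $u=1$ gives $h'\phi'(h)=1$. By (F2), $\cB$ generates the associative algebra $\cA$, so $\phi'\phi$ is the identity. By symmetry, $h\phi(h')=1$ and $\phi\phi'$ is the identity. This proves Claim 5.

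We now identify $\cA$ with $\cA'$ through $\phi$, so that $h[u,v]=[hu,hv]'$.

{\bf Claim 6.} We have $\cW=\cW'$, $h\in\F^\times$, $\omega'=h\omega$, $\p_4=h\p'_4$, $e_3=e'_3$, $x^\delta=y^{\delta'}$ and $\delta=\delta'$.

The first order terms of $\ad_u=h^{-1}\ad'_{hu}\,h$ give $X_u=X'_{hu}$. So $\cW=\cW'$, and the two algebras have the same forms and the same $d$. By (3.2) we then get $\omega'=h\omega$ and
\[
dh/h=\lambda-\lambda'=d\big(y^{-\delta'}/\delta'_3-x^{-\delta}/\delta_3\big).
\]
Expand both sides in the basis $e_p$, using (F1). The coefficients on the left are scalars. Those on the right have no constant term, since $x^{-\delta}$ and $y^{-\delta'}$ are nonscalar units. So both sides vanish, that is, $h\in\F^\times$ and $\lambda=\lambda'$. In particular $\p_4=X_1=X'_h=h\p'_4$.

Next, $d\omega=-e_3\wedge\omega$ and $d\omega'=-e'_3\wedge\omega'$, whence $(e_3-e'_3)\wedge\omega=0$. Multiplication by $\omega$ is injective on $1$-forms, so $e_3=e'_3$. Now $\lambda=\lambda'$ gives $x^\delta=y^{\delta'}$, and applying $d$ gives $\delta_3=\delta'_3$. This proves Claim 6.

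Only linear algebra remains. By (F1), the set of forms $du/u$, with $u$ a unit, equals both $\{\sum\alpha_pe_p\mid\alpha\in\Gamma\}$ and $\{\sum\alpha_pe'_p\mid\alpha\in\Gamma'\}$. Its $\F$-span $V$ thus has the two bases $\{e_p\mid\pi_p\ne0\}$ and $\{e'_p\mid\pi'_p\ne0\}$. Let $\tau$ be the change of coordinates, defined by $\sum\beta_pe_p=\sum\tau(\beta)_pe'_p$. Then $\tau(\Gamma)=\Gamma'$. Let $V_0\subset V$ be the annihilator of $\p_4=h\p'_4$. The dimensions of $V_0$ and $V$ determine the type, so $\Gamma$ and $\Gamma'$ have the same type. The equation $\omega'=h\omega$ reads
\[
hx^{-\sigma}e_1\wedge e_2-y^{-\sigma}e'_1\wedge e'_2=x^{-\delta}e_3\wedge(e'_4-he_4).\tag{3.4}
\]

\underline{{\it Case 1}: $\pi_2\ne0$.} Both $e_1,e_2,e_3$ and $e'_1,e'_2,e'_3$ are bases of $V_0$. Multiplying (3.4) by $e_3$, we see that $y^\sigma\in\F^\times x^\sigma$. Applying $d$ gives $e_1+e_3=e'_1+e'_3$, so $e_1=e'_1$. If $\pi_4=0$, this says that $\tau$ has the form (3.1). If $\pi_4\ne0$, the two sides of (3.4) lie in $x^{-\sigma}\bigwedge^2V$ and $x^{-\delta}\bigwedge^2V$, so both vanish. Then $e_2\in\F e'_1+\F e'_2$ and $e_4\in\F e'_3+\F e'_4$, and again $\tau$ has the form (3.1).

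\underline{{\it Case 2}: $\pi_2=0$.} Both $e_1,e_3$ and $e'_1,e'_3$ are bases of $V_0$, which gives (3.1) if $\pi_4=0$. Suppose that $\pi_4\ne0$. Then $e'_4-he_4\in V_0$, so $e_4=be'_1+a_3e'_3+h^{-1}e'_4$ for some $b,a_3\in\F$, and the right side of (3.4) is $hbx^{-\delta}e'_1\wedge e'_3$. Multiplying (3.4) by $e_1$ gives $e_1\wedge e'_1\wedge e'_2=0$. Hence $e_1=a_0e'_1$, and $\tau$ has the form (3.1). Since $e_2=dt_2$, evaluating (3.4) on $(\p'_1,\p'_3)$ gives
\[
a_0\,\p'_3(t_2)=b\,x^{\sigma-\delta}.
\]
If $\delta_3=1$, then $x^{\sigma-\delta}\in\F^\times y^{(a_0,0,0,0)}$. If also $J'_3=\{0\}$, then (F2) forces $b=0$.

Finally, by (F2), a form $\sum c_qe'_q$ with $c_q\in\F$ can be exact only if $c_q=0$ whenever $J'_q=\{0\}$. Suppose that $\pi_p\ne0$ and $J_p=\N$. Then $e_p=dt_p$ is exact, so $\tau(e_p)_q=0$ whenever $J'_q=\{0\}$. Since $\tau(e_p)_p\ne0$ in (3.1), we get $J'_p=\N$. By symmetry $J_p=J'_p$ whenever $\pi_p\ne0$, while for $\pi_p=0$ both are $\N$ by (1.1). Thus $J=J'$, and $\tau$ satisfies (i) and (ii).\qed

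Claims 5 and 6 also show that every isomorphism $\cB\to\cB'$ is the restriction of a scalar multiple of an associative isomorphism $\cA\to\cA'$.

{\bf Example 3.2.} The criterion of [9] fails in each of the types 2, 3 and 4. The maps allowed there preserve $\pi_1(\Gamma)$ when $\pi_2=0$, and preserve $\pi_3(\Gamma)$ when $\pi_4=0$. Let $\delta=e_3$.

(1) Take $J=\{0\}\times\N\times\{0\}\times\N$ and
\[
\Gamma=\Z\times\{0\}\times\Z\times C,\qquad\Gamma'=\tfrac12\Z\times\{0\}\times\Z\times C,
\]
with $C=\Z$ (type 3) or $C=\{0\}$ (type 4). Write $x_p=x^{e_p}$ in both algebras. The first half of the bracket (1.2) is $x_1^2x_3(u_{x_1}v_{t_2}-u_{t_2}v_{x_1})$, and the second half involves neither $x_1$ nor $t_2$. Both halves are preserved by the substitution
\[
x_1\mapsto x_1^{1/2},\qquad t_2\mapsto2x_1^{-1/2}t_2,
\]
with the other variables fixed. So $\cB\cong\cB'$, although $\pi_1(\Gamma)\ne\pi_1(\Gamma')$.

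(2) Take $J=\N^4$, $\Gamma=\Z^3\times\{0\}$ and $\Gamma'=\Z e_1+\Z(e_2+\frac12e_3)+\Z e_3$ (type 2). Theorem 3.1, with $a_1=0$, $a_2=1$ and $b=\frac12$, gives $\cB\cong\cB'$, although $\pi_3(\Gamma)\ne\pi_3(\Gamma')$.

For $\delta=0$, formula (1.2) is the bracket from which the Lie algebras of Xu type [8,\,10] are obtained. In that case $D_3$ need not be injective, and (2.6) gives no information. This suggests a question.

{\bf Problem 3.3.} Can the classification in [8] be obtained from symbols, without first determining the derivation algebra?

\sect{References}
{\small
\begin{enumerate}
\item[{[1]}] Y.~Billig, V.~Futorny, ``Classification of simple $W_n$-modules with finite-dimensional weight spaces,'' arXiv:1304.5458.
\item[{[2]}] R.~Block, ``On torsion-free abelian groups and Lie algebras,'' {\it Proc. Amer. Math. Soc.}, {\bf9} (1958), 613--620.
\item[{[3]}] J.~Grabowski, ``Local Lie algebra determines base manifold,'' arXiv:math/0506565.
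\item[{[4]}] D.~A.~Jordan, ``On the ideals of a Lie algebra of derivations,'' {\it J. London Math. Soc. (2)}, {\bf33} (1986), 33--39.
\item[{[5]}] A.~A.~Kirillov, ``Local Lie algebras,'' {\it Russian Math. Surveys}, {\bf31}:4 (1976), 55--75.
\item[{[6]}] H.-C.~Lee, ``A kind of even-dimensional differential geometry and its application to exterior calculus,'' {\it Amer. J. Math.}, {\bf65} (1943), 433--438.
\item[{[7]}] M.~E.~Shanks, L.~E.~Pursell, ``The Lie algebra of a smooth manifold,'' {\it Proc. Amer. Math. Soc.}, {\bf5} (1954), 468--472.
\item[{[8]}] Y.~Su, ``Derivations and structure of the Lie algebras of Xu type,'' {\it Manuscripta Math.}, {\bf105} (2001), 483--500.
\item[{[9]}] Y.~Su, ``Structure of a new class of non-graded infinite dimensional simple Lie algebras,'' {\it J. Algebra}, {\bf267} (2003), 542--558; cited from arXiv:math/0402424.
\item[{[10]}] X.~Xu, ``Generalizations of the Block algebras,'' {\it Manuscripta Math.}, {\bf100} (1999), 489--518; cited from arXiv:math/9911222.
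\end{enumerate}}
\end{document}
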